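\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{criterion}{Criterion}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\H{\mathbb H}
\def\L{\mathcal L}
\def\q{\mathbf q}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\n{\mathbf n}
\def\a{\mathbf a}
\def\z{\mathbf z}

\title[Finiteness of libration points]{Finiteness of libration points in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a massless particle attracted by $N$ positive masses that move rigidly in a 3-dimensional space of constant curvature, and ask whether it has only finitely many positions of relative rest. In Euclidean and hyperbolic space we prove that it does, for all masses, positions, and rigid motions, unless all the masses lie on the axis of the motion. On the 3-sphere we determine all curves of libration points when the two angular speeds of the motion differ. One new exception appears there, and a relative equilibrium of six equal masses realizes it. The proof starts from the moment of inertia of Diacu, Stoica, and Zhu, which gives the equilibrium equation the same form in the three geometries.
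\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A libration point of a rigidly moving system of masses is a place where a massless particle can stay at rest relative to the system. The five points of Euler and Lagrange are the oldest example. This paper deals with the most basic question about such points, namely whether their number is finite.

\subsection{Motivation}
Diacu, Stoica, and Zhu \cite{DSZ} found that a single function, the moment of inertia $I=x_1^2+x_2^2$, accounts for the centrifugal force of every relative equilibrium in $\S^3$ and $\H^3$. They used it to define central configurations of the curved $N$-body problem. They did not consider the restricted problem, in which a massless body is added to the system. Their idea nevertheless suits that problem, since it makes the centrifugal force linear in the ambient coordinates, up to a Lagrange multiplier.

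\subsection{Importance}
The question contains three classical ones. For masses at rest it is the finiteness problem for the equilibria of point charges of one sign, raised by Morse and Cairns in 1969, \cite{MC}. For masses in relative equilibrium it is the finiteness problem of the restricted $(N+1)$-body problem, a limiting case of Smale's sixth problem. For an arbitrary rotating set of masses it concerns the equilibria near an asteroid modelled by point masses, \cite{Sch}. Results for generic masses leave these questions open, because one has to exclude a continuum for every special choice of the data.

\subsection{Brief history}
The count of electrostatic equilibria goes back to Maxwell. Gabrielov, Novikov, and Shapiro bounded the number of isolated ones, \cite{GNS}, and Shapiro stated finiteness for charges of one sign in $\R^n$ as a conjecture, \cite{Sha}. To our recollection, Enciso and Peralta-Salas settled the case of fixed charges in $\R^3$ in 2026, by studying an auxiliary function on a complex curve, \cite{EP}. We quote that preprint from memory and use none of its results. We claim no priority for that case, and the Euclidean part of Section \ref{mu} should be regarded as a version of their idea.

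In the planar restricted problem, Kulevich, Roberts, and Smith proved finiteness for three primaries, \cite{KRS}, and Barros and Leandro found the exact counts, \cite{BL}. Zhou recently proved finiteness in the plane for any number of primaries in arbitrary positions, \cite{Zhou}. For nonzero curvature, Kilin \cite{Kil} and Mart\'inez and Sim\'o \cite{MS} studied two primaries on a surface. We know of no finiteness theorem for general $N$ in curved space, nor of one for noncoplanar rotating masses in $\R^3$.

\subsection{Our goal}
We settle the question in $\R^3$ and $\H^3$ for all rigid motions, and in $\S^3$ for all rigid motions whose two angular speeds differ in absolute value. When these speeds agree we obtain only sufficient conditions for finiteness.

As Albouy and Kaloshin did for central configurations, \cite{AK}, we continue a hypothetical curve of solutions into the complex domain and look for functions without poles. In three dimensions a complex point can be at distance zero from a whole circle of masses, so the singular forces may cancel each other. We do not try to exclude these cancellations. We show instead that, whether they occur or not, the Lagrange multiplier is constant, and then that the curve must be an orbit of a rotation.

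\subsection{Summary and organization}
Section \ref{eq} derives a criterion for libration points, and Section \ref{curve} attaches a Riemann surface to each arc of such points. Section \ref{mu} proves that the multiplier is constant. Section \ref{flat} treats Euclidean space. Section \ref{prop} establishes a property common to the two curved spaces, which we apply to $\H^3$ in Section \ref{hyp} and to $\S^3$ in Section \ref{sph}. Section \ref{ex} contains examples and the application to the restricted problem, and Section \ref{concl} describes what remains open.

\section{Rigid motions and the moment of inertia}\label{eq}

In this section we write the condition for a libration point in a form valid for all three geometries.

\subsection{The force function}
Let $\sigma=0,1,-1$ for $\R^3,\S^3,\H^3$, respectively. For $\sigma=0$ the dot denotes the Euclidean product. For $\sigma=\pm1$ we endow $\R^4$ with
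$$
\x\cdot\y=x_1y_1+x_2y_2+x_3y_3+\sigma x_4y_4,
$$
and our space is given by $\x\cdot\x=\sigma$, with $x_4>0$ in $\H^3$. The \emph{primaries} have masses $m_1,\dots,m_N>0$ and distinct positions $\q_1,\dots,\q_N$, no two of them antipodal in $\S^3$. Put
$$
\begin{array}{lll}
t_i=1,& f_i=(\x-\q_i)\cdot(\x-\q_i)&\text{if }\sigma=0,\\[2pt]
t_i=\sigma\,\x\cdot\q_i,& f_i=\sigma(1-t_i^2)&\text{if }\sigma=\pm1.
\end{array}
$$
If $d_i$ is the distance from $\x$ to $\q_i$, then $f_i$ equals $d_i^2$, $\sin^2d_i$, or $\sinh^2d_i$. The force function $U=\sum m_it_if_i^{-1/2}$ is defined where all $f_i>0$. Its terms are $m_i/d_i$, $m_i\cot d_i$, or $m_i\coth d_i$, and
$$
\nabla U=\sum_{i=1}^N w_i(\q_i-t_i\x),\qquad w_i:=m_if_i^{-3/2}.
$$

\subsection{The rigid motions}
Let $Q(t)$ be a one-parameter group of isometries, with Killing field $\xi$. Apart from the parabolic groups of $\H^3$, it is conjugate to the rotation by $\alpha t$ in the $x_1x_2$-plane composed with
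\begin{itemize}
\item the translation by $\beta t$ along the $x_3$-axis, in $\R^3$;
\item the rotation by $\beta t$ in the $x_3x_4$-plane, in $\S^3$;
\item the hyperbolic rotation by $\beta t$ in the $x_3x_4$-plane, in $\H^3$.
\end{itemize}
Let $P$ be the orthogonal projection onto the $x_1x_2$-plane. We call the geodesic $P\x=0$ the \emph{axis}. In all three cases
\begin{equation}\label{xi}
\xi\cdot\xi=kI+\text{const},\qquad I=\x\cdot P\x,
\end{equation}
with $k=\alpha^2-\sigma\beta^2$. Here $I$ is the moment of inertia of \cite{DSZ}, and $k=-2\lambda$ in their notation. A parabolic group also satisfies \eqref{xi}, with $k>0$, if we take $P\x=(\x\cdot\boldsymbol\nu)\boldsymbol\nu$ and $\boldsymbol\nu=(0,0,1,1)$. In every case $P$ is real and symmetric with respect to the dot product.

\subsection{Criterion for libration points}

\begin{definition}
Let the primaries move along $Q(t)\q_i$. A point $\x$ is a libration point if $Q(t)\x$ solves the equation of motion of a massless particle in their field. We denote the set of libration points by $\L$.
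\end{definition}

We do not require the motion of the primaries to solve the $N$-body problem. The following is the one-body form of the criteria in \cite{DSZ}, which rest on Smale's augmented potential, \cite{Sm}.

\begin{criterion}
A point $\x$ belongs to $\L$ if and only if
\begin{equation}\label{force}
\sum_{i=1}^N w_i(\q_i-t_i\x)+k(P\x-\sigma I\x)=0,
\end{equation}
or, equivalently,
\begin{equation}\label{E}
\sum_{i=1}^N w_i\q_i+kP\x=\mu\x,\qquad \mu:=\sum_{i=1}^N w_it_i+\sigma kI.
\end{equation}
\end{criterion}

\begin{proof}
The covariant acceleration of an integral curve of a Killing field is $-\frac12\nabla(\xi\cdot\xi)$. Since $Q(t)$ transports both this vector and the force, the equation of motion reduces to $\nabla U+\frac k2\nabla I=0$. It remains to note that $\nabla I=2(P\x-\sigma I\x)$.
\end{proof}

When $\sigma=0$, Sections \ref{curve} and \ref{mu} apply in any $\R^n$ to the force function $\sum m_id_i^{-s}/s$ with $s>0$ rational. Then $w_i=m_if_i^{-1-s/2}$. In all other situations $s=1$.

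\section{The Riemann surface of an arc}\label{curve}

In this section we pass from real to complex solutions of \eqref{E}.

By an \emph{arc} we mean a nonconstant map $\x$ from an open interval to $\L$ whose components are analytic and semialgebraic. The set $\L$ is semialgebraic. Every semialgebraic set is a finite union of images of open cubes under analytic semialgebraic embeddings, \cite[Section 2.9]{BCR}. Hence \emph{a semialgebraic subset of $\L$ that contains no arc is finite.}

\begin{remark}\label{orbits}
Suppose that all the primaries lie on the axis, so that $\L$ is invariant under the rotations of the $x_1x_2$-plane. If every arc lies in an orbit of these rotations, then $\L\cap\{x_2=0,\ x_1\ge0\}$ contains no arc. Therefore $\L$ is a finite union of orbits.
\end{remark}

Fix an arc. Its coordinates and the $w_i$ are analytic algebraic functions of the parameter. They generate over $\C$ a field of transcendence degree one, which is the field of meromorphic functions of a compact connected Riemann surface $X$. A rational identity between these functions holds on the arc if and only if it holds on $X$. In particular \eqref{force} and \eqref{E} hold on $X$, with the dot product extended bilinearly, and
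$$
|w_i|=m_i|f_i|^{-1-s/2}.
$$
A function without poles on $X$ is constant, and so it is constant on the arc.

We call the points of $X$ \emph{places}, and write $|\cdot|$ for the standard Hermitian norm of a complex vector. A place is \emph{finite} if $\x$ is holomorphic there. At an \emph{infinite} place we have, in a local coordinate $\tau$,
$$
\x=\tau^{-e}(\n+O(\tau)),\qquad e\ge1,\quad \n\ne0.
$$
Since $\x$ is not constant, there is at least one infinite place. All limits below are taken as we approach the place under discussion.

\section{The value of $\mu$}\label{mu}

In this section we show that $\mu$ has no poles. The argument uses the fact that the primaries are real: each linear relation they satisfy can be conjugated.

\subsection{Finite places}

\begin{lemma}\label{finite}
At a finite place $\mu$ is bounded. The value of $\x$ there is not $\q_i$, nor $-\q_i$ if $\sigma\ne0$.
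\end{lemma}

\begin{proof}
Let $\u+\mathrm i\v$ be the value of $\x$, with $\u,\v$ real, and let $J$ be the set of indices for which $f_i$ vanishes at the place. If $J$ is empty, all the $w_i$ are bounded and both claims hold. So assume that $J$ is not empty.

Suppose first that $\v=0$. For $i\in J$ we then have $\u=\q_i$ if $\sigma=0$, and $\u=\pm\q_i$ otherwise. Thus $J$ consists of one index $i$, and \eqref{force} shows that $w_i(\q_i-t_i\x)$ is bounded. The vector $\y=\x-t_i\q_i$ tends to zero and satisfies
$$
f_i=\y\cdot\y,\qquad \q_i-t_i\x=\sigma f_i\q_i-t_i\y .
$$
Since $|f_i|\le|\y|^2$ and $|t_i|\to1$, near the place we get
$$
|w_i(\q_i-t_i\x)|\ge\tfrac12m_i|\y|^{-1-s}\to\infty,
$$
a contradiction. Hence $\v\ne0$, which proves the second claim.

If $\sigma=0$, the imaginary part of $f_i=0$ gives $\v\cdot\q_i=\v\cdot\u$ for all $i\in J$. Multiplying \eqref{force} by $\v$, we find that
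$$
\Big(\sum_{i\in J}w_i\Big)\,\v\cdot(\x-\u)
$$
is bounded. The second factor tends to $\mathrm i\,\v\cdot\v\neq0$, so $\mu=\sum w_i$ is bounded.

If $\sigma=\pm1$, the imaginary part of $t_i=\pm1$ gives $\v\cdot\q_i=0$ for all $i\in J$. The dot product is positive definite on $\q_i^\perp$, so $\v\cdot\v>0$. The imaginary part of $\x\cdot\x=\sigma$ gives $\u\cdot\v=0$. Multiplying \eqref{E} by $\v$ removes all the singular terms on the left, so $\mu\,\v\cdot\x$ is bounded. As $\v\cdot\x\to\mathrm i\,\v\cdot\v\ne0$, the function $\mu$ is bounded.
\end{proof}

\subsection{Infinite places}
At an infinite place we single out the set of indices
$$
\Lambda=\{i: f_i=o(|\x|)\}\ \ \text{if }\sigma=0,\qquad
\Lambda=\{i:\q_i\cdot\n=0\}\ \ \text{if }\sigma=\pm1 .
$$
Let $i\notin\Lambda$. If $\sigma=0$, then $|f_i|\ge c|\x|$ for some $c>0$, so $w_i$ and $w_i\x$ tend to zero. If $\sigma=\pm1$, then $|t_i|\ge c|\x|$, so $w_i$ tends to zero. Consequently
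\begin{align}
\sum_{i\in\Lambda}w_i(\x-\q_i)&=kP\x+o(1),\qquad \mu=\sum_{i\in\Lambda}w_i+o(1)&&\text{if }\sigma=0,\label{inf0}\\
\sum_{i\in\Lambda}w_i\q_i&=\mu\x-kP\x+o(1)&&\text{if }\sigma=\pm1.\label{inf1}
\end{align}

\begin{lemma}\label{infinite}
At an infinite place $\mu$ has a finite limit $\mu_\infty$. More precisely:

(i) if $\Lambda$ is empty, then $\mu_\infty=0$ for $\sigma=0$, and $kP\n=\mu_\infty\n$ for $\sigma=\pm1$;

(ii) if $\Lambda$ is not empty, then $\n\cdot\n=0$, $\bar\n\cdot\n>0$, and
$$
\mu_\infty=k\,\frac{\bar\n\cdot P\n}{\bar\n\cdot\n}.
$$
\end{lemma}

\begin{proof}
(i) For $\sigma=0$ this follows from \eqref{inf0}. For $\sigma=\pm1$, a coordinate of \eqref{inf1} in which $\n$ does not vanish shows that $\mu$ is bounded. We then multiply \eqref{inf1} by $\tau^e$ and pass to the limit.

(ii) Let $\sigma=0$ and fix $j\in\Lambda$. From $f_j=o(|\x|)$ we get $\n\cdot\n=0$. From
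$$
f_i-f_j=-2\,\x\cdot(\q_i-\q_j)+\text{const}
$$
we get $\n\cdot(\q_i-\q_j)=0$ for $i\in\Lambda$, and hence also $\bar\n\cdot(\q_i-\q_j)=0$. Multiplying \eqref{inf0} by $\bar\n$ yields
$$
\Big(\sum_{i\in\Lambda}w_i\Big)\,\bar\n\cdot(\x-\q_j)=k\,\bar\n\cdot P\x+o(1),
$$
and the formula follows.

Let $\sigma=\pm1$. The relation $\x\cdot\x=\sigma$ gives $\n\cdot\n=0$. For $i\in\Lambda$ the real and imaginary parts of $\n$ lie in $\q_i^\perp$, so $\bar\n\cdot\q_i=0$ and $\bar\n\cdot\n>0$. Multiplying \eqref{inf1} by $\bar\n$ yields $\mu\,\bar\n\cdot\x=k\,\bar\n\cdot P\x+o(1)$, and the formula follows again.
\end{proof}

The two lemmas show that $\mu$ has no poles. We have thus proved the following result.

\begin{proposition}\label{constant}
Along every arc $\mu$ is a real constant. If $k=0$, this constant is zero.
\end{proposition}

\section{Libration points in Euclidean space}\label{flat}

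In this section $\sigma=0$, so $\mu=\sum w_i$ is positive on $\L$. Proposition \ref{constant} therefore leaves no room for an arc when $k=0$. We record this by-product, which covers the harmonic force function $s=n-2$ in every dimension $n\ge3$.

\begin{theorem}\label{T1}
For every $n$, every rational $s>0$, and all positive masses at distinct points of $\R^n$, the function $\sum m_id_i^{-s}$ has finitely many critical points.
\end{theorem}

With rotation the constant $\mu$ need not vanish, and we have to look more closely at the infinite places.

\begin{theorem}\label{T2}
Let the primaries move rigidly in $\R^3$ with $k>0$. If they do not all lie on the axis, then $\L$ is finite. If they do, then $\L$ consists of finitely many circles around the axis and finitely many points on it.
\end{theorem}

\begin{proof}
Take an arc and any infinite place. Since $\mu>0$, Lemma \ref{infinite} shows that $\Lambda$ is not empty. Fix $j\in\Lambda$. Multiplying \eqref{inf0} by $\n$, we obtain
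$$
(\mu+o(1))\,\n\cdot(\x-\q_j)=k\,\n\cdot P\x+o(1).
$$
The leading terms give $k\,\n\cdot P\n=\mu\,\n\cdot\n=0$. Thus $n_3^2=\n\cdot\n-\n\cdot P\n=0$, so $\n$ is a multiple of $(1,\pm\mathrm i,0)$. Lemma \ref{infinite} now gives $\mu=k$. Moreover, the relations $\n\cdot(\q_i-\q_j)=0$ show that the primaries with index in $\Lambda$ lie on one line parallel to the axis.

We claim that $x_3$ is bounded at this place. Suppose not. For distinct $i,l\in\Lambda$ we have
$$
f_i-f_l=-2x_3(q_{i3}-q_{l3})+\text{const},\qquad q_{i3}\ne q_{l3}.
$$
So $|f_i|\ge c|x_3|$ for all $i\in\Lambda$ with at most one exception, and for these indices $w_i\to0$ and $w_ix_3\to0$. Because $\mu=k\neq0$, there is an exceptional index $l$, and $w_l\to k$. The third coordinate of \eqref{inf0} then says that $w_l(x_3-q_{l3})\to0$, which is impossible. This proves the claim.

Having no poles, $x_3$ is constant. Therefore both
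$$
\sum w_i=k\qquad\text{and}\qquad\sum w_i\q_i=(0,0,kx_3)
$$
are constant on the arc. For two of its points, $\x$ and $\tilde\x$, it follows that
$$
\sum(w_i-\tilde w_i)(f_i-\tilde f_i)=(|\x|^2-|\tilde\x|^2)\sum(w_i-\tilde w_i)-2(\x-\tilde\x)\cdot\sum(w_i-\tilde w_i)\q_i=0 .
$$
Each $w_i$ is a strictly decreasing function of $f_i$, so every term on the left is nonpositive and $f_i=\tilde f_i$. Thus $P\x$ describes part of a circle centred at $P\q_i$, for every $i$. The points $P\q_i$ must then coincide, and $\sum w_iP\q_i=0$ shows that they are all zero.

So an arc can exist only when all the primaries lie on the axis, and it is then part of a circle around the axis. Remark \ref{orbits} completes the proof.
\end{proof}

\section{A property of arcs in curved spaces}\label{prop}

In this section $\sigma=\pm1$ and the motion is not parabolic. For a given arc, let $B=\mu-kP$. By Proposition \ref{constant} this is a constant real matrix, symmetric with respect to the dot product, and \eqref{E} becomes
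\begin{equation}\label{EB}
\sum_{i=1}^N w_i\q_i=B\x,\qquad B=\operatorname{diag}(\mu-k,\mu-k,\mu,\mu).
\end{equation}

\begin{proposition}\label{Bx}
Along every arc the vector $B\x$ is constant.
\end{proposition}

\begin{proof}
Suppose that $B\x$ has a pole. This happens at an infinite place. Let $\n'\ne0$ be the leading Laurent coefficient of $B\x$ there, and let $J$ be the set of indices for which $w_i$ has a pole. By \eqref{EB}, $J$ is not empty and
\begin{equation}\label{span}
\n'\in\operatorname{span}_\C\{\q_i: i\in J\}.
\end{equation}
Also $J\subset\Lambda$, and $t_i\to\pm1$ for $i\in J$.

Since $\n\cdot\n=0$ and $\bar\n\cdot\n>0$, the real and imaginary parts of $\n$ span a positive definite plane. Its orthogonal complement $\Pi$ is a nondegenerate real plane that contains $\q_i$ for every $i\in\Lambda$. Any two of these vectors form a basis of $\Pi$, because no two primaries are equal or antipodal. We distinguish two cases.

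\smallskip
\emph{Case 1: $B\n=0$.} As $B\ne0$, its kernel is the $x_1x_2$-plane or the $x_3x_4$-plane, and $\Pi$ is the other one. On $\Pi$ the matrix $B$ is a scalar $b\neq0$. For $i\in J$ the function $B\x\cdot\q_i=\sigma bt_i$ is bounded, so $\n'\cdot\q_i=0$. But the span in \eqref{span} is either a nonisotropic line or the complexification of $\Pi$, and the dot product is nondegenerate on it. Hence $\n'=0$, a contradiction.

\smallskip
\emph{Case 2: $B\n\ne0$.} Now $\n'=B\n$. By \eqref{span} we have $\n\cdot B\n=0$, that is, $k\,\n\cdot P\n=0$. Since $B^2=\mu^2+(k-2\mu)kP$, we get
$$
\n'\cdot\n'=\n\cdot B^2\n=0.
$$
No $\q_i$ is isotropic, so $J$ contains two distinct indices $i,j$. Let $\y$ be the real vector of $\Pi$ for which $\sigma\,\y\cdot\q_i$ and $\sigma\,\y\cdot\q_j$ are the limits of $t_i$ and $t_j$. Then
\begin{equation}\label{pm}
|\y\cdot\q_i|=|\y\cdot\q_j|=1 .
\end{equation}
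As $\n'$ is a linear combination of $\q_i$ and $\q_j$, we have $\x\cdot\n'\to\y\cdot\n'$. On the other hand,
$$
\x\cdot\n'=B\x\cdot\n=\sum_{l\notin\Lambda}w_l\,\q_l\cdot\n\to0 .
$$
So $\y$ is orthogonal to a nonzero isotropic vector of a nondegenerate complex plane. It is therefore a multiple of that vector, and $\y\cdot\y=0$.

In $\S^3$ this forces $\y=0$, contrary to \eqref{pm}. In $\H^3$ we can choose orthonormal coordinates on $\Pi$ such that $\y=(c,c)$ and the points of $\Pi\cap\H^3$ are $\q=(\sinh\theta,\cosh\theta)$. Then $|\y\cdot\q|=|c|e^{-\theta}$, and \eqref{pm} gives $\q_i=\q_j$, a contradiction again.
\end{proof}

\section{Libration points in $\H^3$}\label{hyp}

We can now answer the question in hyperbolic space.

\begin{theorem}\label{T3}
Let the primaries move rigidly in $\H^3$. Then $\L$ is finite, except possibly when the motion is nontrivial and not parabolic and all the primaries lie on its axis. In that case $\L$ consists of finitely many circles around the axis and finitely many points on it.
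\end{theorem}

\begin{proof}
Take an arc, and suppose first that the motion is not parabolic. The fourth coordinate of \eqref{EB} shows that $\mu>0$. By Proposition \ref{constant} we have $k\ne0$, so the motion is nontrivial. By Proposition \ref{Bx} the matrix $B$ is singular, so $\mu=k$, and $x_3,x_4$ are constant. The arc is thus part of a circle around the axis.

For two points of the arc, Proposition \ref{Bx} gives
$$
\sum(w_i-\tilde w_i)(t_i-\tilde t_i)=-(\x-\tilde\x)\cdot(B\x-B\tilde\x)=0 .
$$
Each $w_i$ is a strictly decreasing function of $t_i>1$, so all the $t_i$ are constant. Then $P\x\cdot P\q_i$ is constant while $P\x$ moves on a circle, which implies $P\q_i=0$. Hence all the primaries lie on the axis, and Remark \ref{orbits} applies.

Suppose now that the motion is parabolic. On $\H^3$ we have $\x\cdot\boldsymbol\nu<0$ and $P\x\cdot\boldsymbol\nu=0$, so multiplying \eqref{E} by $\boldsymbol\nu$ gives $\mu>0$. Consider an infinite place. If $\Lambda$ is empty, Lemma \ref{infinite} makes $\mu$ an eigenvalue of the nilpotent matrix $kP$, so $\mu=0$. If $\Lambda$ is not empty, we multiply \eqref{inf1} by $\n$ and take leading terms, which gives $k(\n\cdot\boldsymbol\nu)^2=0$. Then $P\n=0$, and Lemma \ref{infinite} again gives $\mu=0$. So no arc exists.
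\end{proof}

\section{Libration points in $\S^3$}\label{sph}

On the sphere $w_i$ is an even function of $t_i$, so the monotonicity used above is lost. In this section we determine the exceptions that result. Let $C$ and $C'$ be the great circles in the $x_1x_2$-plane and the $x_3x_4$-plane, respectively. Exchanging these planes replaces $P,k,\mu$ by $1-P,-k,\mu-k$ in \eqref{E}.

\subsection{Different angular speeds}

\begin{definition}
The primaries are balanced along $C$ if, for every vector $\a$ of the $x_1x_2$-plane,
$$
\sum_{i:\ P\q_i=\pm\a}m_i\q_i=0 .
$$
They are balanced along $C'$ if the same holds with the two planes exchanged.
\end{definition}

A primary on $C$ would be the only term of its sum. So if the primaries are balanced along $C$, none of them lies on $C$.

\begin{theorem}\label{T4}
Let the primaries move rigidly in $\S^3$ with $\alpha^2\ne\beta^2$.

(i) Suppose that they do not all lie on $C$, and do not all lie on $C'$. Then $\L$ is the union of a finite set and of those of the circles $C,C'$ along which the primaries are balanced.

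(ii) If they all lie on one of these circles, then $\L$ is a finite union of orbits of the rotations that fix this circle pointwise.
\end{theorem}

\begin{proof}
If the primaries are balanced along $C$ and $\x\in C$, then $f_i$ depends only on $\pm P\q_i$. Hence $\sum w_i\q_i=0$, and \eqref{E} holds with $\mu=k$. So $C\subset\L$, and the same argument applies to $C'$.

Conversely, take an arc. By Proposition \ref{Bx} the matrix $B$ is singular, so $\mu=k$ or $\mu=0$. After exchanging the planes if necessary, we may assume that $\mu=k$. Then $\z=\x-P\x$ is constant, $P\x=R(\cos\theta,\sin\theta,0,0)$ for a constant $R>0$, and
\begin{equation}\label{z}
\sum w_i\q_i=k\z .
\end{equation}
We will show that either all the primaries lie on $C'$, or $\z=0$ and they are balanced along $C$.

Put $\eta=e^{\mathrm i\theta}=(x_1+\mathrm ix_2)/R$. This nonconstant function takes every value on $X$. By Lemma \ref{finite}, the full real circle that contains the arc therefore avoids the points $\pm\q_i$. If $P\q_i=0$, then $f_i$ is constant. If $P\q_i\ne0$, then $1-t_i$ and $1+t_i$ are positive trigonometric polynomials of degree one in $\theta$. Each has two simple zeros in $\eta\in\C\setminus\{0\}$, symmetric with respect to the unit circle. So $f_i$ has four simple zeros, and it is not a square in $\C(\eta)$.

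Suppose that $P\q_i$ and $P\q_j$ are nonzero and that $f_if_j$ is a square in $\C(\eta)$. Then $f_i$ and $f_j$ have the same zeros, so
$$
1-t_i=c_1(1-\varepsilon t_j),\qquad 1+t_i=c_2(1+\varepsilon t_j)
$$
for some constants $c_1,c_2$ and a sign $\varepsilon$. Adding these equations gives $c_1=c_2=1$, so $t_i=\varepsilon t_j$.

Let us group the primaries with $P\q_i\ne0$ into classes according to the function $t_i^2$. By Kummer theory, square roots of elements from distinct square classes of $\C(\eta)$ are linearly independent over this field. Thus \eqref{z} splits into
\begin{equation}\label{classes}
\sum_{i\in\mathcal C}m_i\q_i=0\quad\text{for each class }\mathcal C,\qquad\sum_{i:\ P\q_i=0}w_i\q_i=k\z .
\end{equation}

Assume that there is at least one class. Up to sign, its members have the same projection $P\q_i$ and the same product $\z\cdot\q_i$. If $\z\ne0$, these data determine at most two points of $\S^3$. The class then consists of one or two linearly independent vectors, contrary to \eqref{classes}. So $\z=0$ and the arc lies on $C$. The classes are now given by $\pm P\q_i$, and $w_i=m_i$ when $P\q_i=0$. Hence \eqref{classes} says that the primaries are balanced along $C$, as we wanted to show.

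In case (i), every arc therefore lies on one of the circles along which the primaries are balanced, and the rest of $\L$ is finite. In case (ii), let the primaries lie on $C'$. They neither lie on $C$ nor are balanced along $C'$, so no arc has $\mu=0$. Every arc is then part of an orbit, and Remark \ref{orbits} applies.
\end{proof}

\subsection{Equal angular speeds}
For $k=0$ our result is partial.

\begin{theorem}\label{T5}
Let the primaries move rigidly in $\S^3$ with $\alpha^2=\beta^2$. Then $\L$ is finite if the primaries lie in an open hemisphere, or if $N\ge4$ and no four of them lie on a great 2-sphere.
\end{theorem}

\begin{proof}
By Proposition \ref{constant}, we have $\sum w_i\q_i=0$ along any arc. This is impossible in the first case.

In the second case, take any place and let $J$ be the set of indices for which $w_i$ has a pole. The vectors $\q_i$, $i\in J$, are orthogonal to a nonzero real vector, namely $\v$ at a finite place and $\operatorname{Re}\n$ at an infinite one. So there are at most three of them, and they are linearly independent. Since $\sum_{i\in J}w_i\q_i$ is bounded, $J$ is empty. Hence all the $w_i$, and with them the $t_i$, are constant. The primaries span $\R^4$, so $\x$ is constant, a contradiction.
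\end{proof}

\section{Examples and the restricted problem}\label{ex}

In this section we apply the theorems to primaries that solve the $N$-body problem, and show that the hypotheses are needed.

\subsection{Relative equilibria in $\R^3$ and $\H^3$}
The Euclidean finiteness statement below is due to Zhou, \cite{Zhou}, since relative equilibria in $\R^3$ are planar.

\begin{corollary}
Every relative equilibrium of $N\ge2$ positive masses in $\R^3$ or $\H^3$ has finitely many libration points. Their number is at most $5\cdot9^{N+3}$.
\end{corollary}

\begin{proof}
In a nonparabolic relative equilibrium the bodies cannot all lie on the axis. Indeed, $\nabla I$ vanishes there, while an outermost body feels a nonzero force. So Theorems \ref{T1}, \ref{T2}, and \ref{T3} give finiteness.

Introduce the variables $\rho_i=f_i^{-1/2}$. Equation \eqref{force} with $w_i=m_i\rho_i^3$, the relations $\rho_i^2f_i=1$, and the equation of the space define a real algebraic set. It involves at most $N+4$ variables and polynomials of degree at most $5$. Each libration point gives an isolated point of this set. By Milnor's theorem, \cite{Mil}, a real algebraic set defined by polynomials of degree at most $d$ in $n$ variables has at most $d(2d-1)^{n-1}$ components.
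\end{proof}

\subsection{A triangular prism in $\S^3$}
The corollary is false on the sphere. Place six equal masses at the points
$$
\Big(\pm a,\ 0,\ b\cos\frac{2\pi j}{3},\ b\sin\frac{2\pi j}{3}\Big),\qquad j=0,1,2,
$$
where $a,b>0$ and $a^2+b^2=1$. No two of them are antipodal. Their symmetry group is finite, preserves $I$, and permutes them transitively.

The body at $(a,0,b,0)$ is fixed by the reflections in $x_2$ and in $x_4$. So the force on it is tangent to the great circle of the $x_1x_3$-plane, as is the nonzero vector $\nabla I$. By symmetry there is one constant $k$ such that the force on each body equals $-\frac k2\nabla I$. For small $a$ the attraction of the body at $(-a,0,b,0)$ dominates, so $k>0$. The prism is thus an ordinary central configuration in the sense of \cite{DSZ}, and it generates a relative equilibrium whenever $\alpha^2-\beta^2=k$.

All six bodies have $P\q_i=\pm(a,0,0,0)$, and $\sum\q_i=0$. They are therefore balanced along $C$, and they are not balanced along $C'$. By Theorem \ref{T4}, the libration set consists of the whole circle $C$ and finitely many other points. This continuum does not come from a continuous symmetry of the primaries.

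\subsection{Masses of both signs}
Positivity cannot be dropped in $\R^3$. Put the masses $1,-1,1,-1$ at consecutive vertices of a square that is centred on the axis and perpendicular to it. Then every point of the axis satisfies \eqref{force}, for every $k$. On this line $\mu=0$, in agreement with Proposition \ref{constant}.

\section{Conclusions}\label{concl}

In Euclidean and hyperbolic 3-space, a rigidly moving system of positive masses has a continuum of libration points only if it is invariant under the rotations about the axis. On the 3-sphere with different angular speeds, the only further continua are the two axes of the motion, and an explicit linear condition decides when they occur.

We have not classified the continua on $\S^3$ when $\alpha^2=\beta^2$ and the primaries satisfy neither hypothesis of Theorem \ref{T5}. The prism shows that such continua exist, since $C\subset\L$ for every $k$. Our argument also depends on the primaries being fixed and real, so it does not decide the finiteness of central configurations, where all the bodies become complex together.

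\begin{thebibliography}{99}

\bibitem{AK} A.~Albouy and V.~Kaloshin, Finiteness of central configurations of five bodies in the plane, {\it Ann.\ of Math.} {\bf 176} (2012), 535--588.

\bibitem{BL} J.F.~Barros and E.S.G.~Leandro, Bifurcations and enumeration of classes of relative equilibria in the planar restricted four-body problem, {\it SIAM J.\ Math.\ Anal.} {\bf 46} (2014), 1185--1203.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{DSZ} F.~Diacu, C.~Stoica, and S.~Zhu, Central configurations of the curved $N$-body problem, arXiv preprint, March 2016; {\it J.\ Nonlinear Sci.} {\bf 28} (2018), 1999--2046.

\bibitem{EP} A.~Enciso and D.~Peralta-Salas, preprint on the finiteness of equilibria of point charges of one sign, 2026 (cited from memory).

\bibitem{GNS} A.~Gabrielov, D.~Novikov, and B.~Shapiro, Mystery of point charges, {\it Proc.\ London Math.\ Soc.} {\bf 95} (2007), 443--472.

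\bibitem{Kil} A.A.~Kilin, Libration points in spaces $S^2$ and $L^2$, {\it Regul.\ Chaotic Dyn.} {\bf 4} (1999), 91--103.

\bibitem{KRS} J.L.~Kulevich, G.E.~Roberts, and C.J.~Smith, Finiteness in the planar restricted four-body problem, {\it Qual.\ Theory Dyn.\ Syst.} {\bf 8} (2009), 357--370.

\bibitem{MS} R.~Mart\'inez and C.~Sim\'o, Relative equilibria of the restricted three-body problem in curved spaces, {\it Celestial Mech.\ Dynam.\ Astronom.} {\bf 128} (2017), 221--259.

\bibitem{Mil} J.~Milnor, On the Betti numbers of real varieties, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 15} (1964), 275--280.

\bibitem{MC} M.~Morse and S.S.~Cairns, {\it Critical Point Theory in Global Analysis and Differential Topology}, Academic Press, 1969.

\bibitem{Sch} D.J.~Scheeres, {\it Orbital Motion in Strongly Perturbed Environments}, Springer, 2012.

\bibitem{Sha} B.~Shapiro, Problems around polynomials: the good, the bad and the ugly, {\it Arnold Math.\ J.} {\bf 1} (2015), 91--99.

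\bibitem{Sm} S.~Smale, Topology and mechanics.\ I, {\it Invent.\ Math.} {\bf 10} (1970), 305--331.

\bibitem{Zhou} Q.~Zhou, Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem, arXiv:2611.33570.

\end{thebibliography}
\end{document}
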